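\documentclass[prd,letterpaper,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Mass Reconstruction of Heavy Neutral Leptons from Stopped Muons\\ and without Energy Calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy neutral leptons (HNLs) below the kaon mass are sought through the decay $N\to\nu e^+e^-$, in which the neutrino escapes detection. The existing kinematic reconstruction of their mass needs both a two-body stopped source and a calibrated energy measurement. We show that either requirement can be dropped. For three-body muon decay at rest, we construct an event-by-event mass that always exists and is unique. Its rms error at $m_N=90$~MeV is 3--9~MeV for energy resolutions of 0--10\%, comparable to that found for stopped kaons. We then derive three sum rules that hold exactly under energy and angular smearing. They determine the mass from (i) stopped mesons or muons with a calibrated detector, (ii) the same sources with an unknown energy scale and resolution, and (iii) an arbitrary unknown flux with a calibrated detector. If both the flux and the energy scale are unknown, the lepton momenta cannot fix the mass. For a 90~MeV benchmark at the PIP-II beam dump, assuming a tracking detector and no background, the leading-order statistical error is 0.16~MeV with calibration and 0.5~MeV without it.
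\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillations~\cite{SK,SNO} require neutrino masses, which the Standard Model does not provide. The seesaw mechanism~\cite{seesaw} supplies them by adding gauge-singlet fermions, known as heavy neutral leptons (HNLs), that mix with the active neutrinos. The HNL mass is a free parameter, and it would be the first quantity to measure after a discovery~\cite{review}.

For a muon-flavored HNL lighter than the pion, the main visible decay is $N\to\nu e^+e^-$. Such HNLs can be produced by stopped kaons at the NuMI absorber~\cite{KM} and, in much larger numbers, by stopped muons at low-energy beam dumps~\cite{Ema,PIP}. Stopped muons are the basis of several recent proposals at spallation sources~\cite{HU,HC,DeRomeri}. Because the neutrino is lost, the $e^+e^-$ invariant mass has no peak. The available ways to obtain the mass fall into three groups:
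\begin{enumerate}
\item Fits to energy spectra and arrival times~\cite{Ballett}, which rely on a model of the flux and of the decay.
\item Mass-bounding variables~\cite{Barr}, such as the corrected mass~\cite{SLD}, which use the flight direction and give a lower limit in each event.
\item Kinematic reconstruction with a two-body source at rest, introduced by Alves, Dev, Kelly and Machado~\cite{ADKM}.
\end{enumerate}
Ref.~\cite{ADKM} showed that kaon decay at rest ($K$DAR) gives a mass for individual events, with 5--10\% precision in a liquid argon detector such as ICARUS. As noted there, the method does not apply to three-body muon decay at rest ($\mu$DAR). This is a significant restriction, since the benchmark of Ref.~\cite{ADKM} yields about five times more events from muons at the proposed PIP-II beam dump (PIP2-BD) than from kaons at ICARUS. The method also inherits any error in the energy scale of the detector.

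In this paper, we remove both restrictions. We first give an event-by-event reconstruction for $\mu$DAR. We then show that the HNL mass can be measured if \emph{either} the source spectrum \emph{or} the energy response of the detector is known. The relations that achieve this are exact in the presence of smearing. All results are analytic. The quoted resolutions are leading-order expressions for signal events, and no detector simulation is used.

Several ingredients have precedents. Mass observables that are independent of the parent's velocity were developed for colliders in Refs.~\cite{Kawabata,Agashe}. Ref.~\cite{Curtin} inferred the mass of a long-lived particle from its boost, and Ref.~\cite{rho} treated HNL decays with a missing $\pi^0$. The spin dependence of HNL decays was analyzed in Refs.~\cite{dGFKK1,dGFKK2}. Our treatment of smearing is an instance of the corrected-score method of statistics~\cite{Stefanski,Nakamura}. To our knowledge, the $\mu$DAR reconstruction and the sum rules for this decay are new.

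Section~\ref{sec:prod} collects the production and decay distributions. The event-by-event reconstruction is given in Sec.~\ref{sec:event} and the sum rules in Sec.~\ref{sec:rules}. We compute their precision in Sec.~\ref{sec:sens}, apply them to ICARUS and PIP2-BD in Sec.~\ref{sec:bench}, and conclude in Sec.~\ref{sec:con}.

\section{HNL Production and Decay}
\label{sec:prod}

Following Ref.~\cite{ADKM}, we consider one long-lived Majorana HNL that mixes with $\nu_\mu$. We work at tree level, neglect the electron and light-neutrino masses, and treat the source as a point. The line from the source to the decay vertex defines the flight axis. For any four-vector $v$ we write $v^\pm=v^0\pm v_\parallel$. The HNL momentum $p$ then has $p^\pm=m_Ne^{\pm\eta}$, where $\eta\ge0$ is the rapidity. A source enters through the moments
\begin{equation}
a_k(m_N)=\av{e^{k\eta}},
\end{equation}
taken over the HNLs that decay in the detector.

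For $K^+\to\mu^+N$ at rest, the rapidity is fixed by $\cosh\eta=(m_K^2+m_N^2-m_\mu^2)/(2m_Km_N)$. It decreases with the mass at the rate
\begin{equation}
\lambda\equiv-\frac{d\av{\eta}}{d\ln m_N}=\frac{m_K^2-m_\mu^2-m_N^2}{2m_K|\mathbf p|}.
\label{eq:lambda}
\end{equation}
For $m_N=90,150,200$~MeV, one finds $\lambda=1.004,\,1.012,\,1.025$ and $\sinh^2\eta=6.33,\,1.97,\,0.905$.

For $\mu^+\to e^+\nu_eN$ at rest, the spectrum is~\cite{Ema}
\begin{equation}
\frac{d\Gamma}{dE_N}\propto|\mathbf p|\left[3E_N(m_\mu^2+m_N^2)-4m_\mu E_N^2-2m_\mu m_N^2\right].
\end{equation}
The probability to decay in the detector is proportional to $1/|\mathbf p|$, which cancels the first factor. With $L=\ln(m_\mu/m_N)$, $C=\cosh L$ and $\gamma=\cosh\eta$, the detected HNLs have the density
\begin{equation}
f_C(\gamma)=\frac{6\,(3C\gamma-2\gamma^2-1)}{5\,(C-1)^2(C+2)},\qquad 1\le\gamma\le C .
\label{eq:f}
\end{equation}
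All the $a_k$ are therefore elementary integrals. For small $L$, the density of $v=\eta/L$ tends to $\frac45v(3-v^2)$ on $[0,1]$. Up to relative corrections of order $L^2$,
\begin{equation}
\av{\eta}=\tfrac{16}{25}L,\qquad \av{\eta^2}=\tfrac{7}{15}L^2,\qquad \sigma_\eta^2\equiv{\rm Var}\,\eta=\tfrac{107}{1875}L^2,\qquad\lambda=\tfrac{16}{25}.
\label{eq:etamom}
\end{equation}
At $m_N=90$~MeV, we have $L=0.160$ and $\sigma_\eta=0.038$. Although the production is three-body, the HNL velocity is thus known quite well.

For both sources, $a_1/a_{-1}$ \emph{is a strictly decreasing function of} $m_N$. For kaons this follows from Eq.~\eqref{eq:lambda}. For muons, take $C'>C$. On $[1,C]$,
\begin{equation}
\frac{f_{C'}(\gamma)}{f_C(\gamma)}\propto1+\frac{3(C'-C)}{3C-2\gamma-1/\gamma}
\end{equation}
increases with $\gamma$, and only $f_{C'}$ extends beyond $C$. The two normalized densities therefore cross once. Hence $a_1$ increases and $a_{-1}$ decreases with $C$, which proves the statement.

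We now turn to the decay. Let $k_1$ and $k_2$ be the positron and electron momenta, $q=k_1+k_2=(E,\mathbf q)$ their sum, and $s$ the HNL spin vector. Adding the $\nu$ and $\bar\nu$ final states gives
\begin{equation}
|\mathcal M|^2\propto g_L^2\Big\{[(p-m_Ns)\cdot k_1]\,(p_\nu\cdot k_2)+[(p+m_Ns)\cdot k_2]\,(p_\nu\cdot k_1)\Big\}+g_R^2\,\{k_1\leftrightarrow k_2\},
\end{equation}
where $g_{L,R}$ are the electron couplings to the $Z$. The spin-dependent part is odd under $k_1\leftrightarrow k_2$ (see also Refs.~\cite{dGFKK1,dGFKK2}). Our observables are symmetric under this exchange. For them the decay is isotropic in the HNL rest frame and independent of $\eta$, whatever the polarization.

Define $t_i=2p_\nu\cdot k_i/m_N^2$ and
\begin{equation}
u=t_1+t_2,\qquad z=1-u=\frac{q^2}{m_N^2},\qquad w=\frac{t_1}{u},\qquad h=w^2+(1-w)^2 .
\end{equation}
In the rest frame, the neutrino has energy $m_Nu/2$, and we call $c$ the cosine of its angle to the flight axis. The symmetrized matrix element is proportional to $t_1(1-t_1)+t_2(1-t_2)$. Thus $c$ is uniform on $[-1,1]$, and
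\begin{equation}
d\mathcal P=6u^2(1-uh)\,du\,dw,\qquad
\av{u^k}=\frac{6}{k+3}-\frac{4}{k+4},\qquad
\av{u^kh}=\frac{4}{k+3}-\frac{14}{5(k+4)} .
\label{eq:dalitz}
\end{equation}
Two combinations will recur:
\begin{equation}
Q=t_1^2+t_2^2=u^2h,\qquad R=2t_1t_2z=u^2z(1-h).
\end{equation}

\section{Reconstructing the HNL mass from stopped muons}
\label{sec:event}

The condition that $p-q$ be the momentum of a massless neutrino reads
\begin{equation}
(p^+-q^+)(p^--q^-)=q_\perp^2,\qquad p^\pm\ge q^\pm .
\label{eq:cone}
\end{equation}
A stopped muon can emit the HNL toward the detector if and only if $p^-\le p^+\le m_\mu$. For $q_\perp>0$, Eq.~\eqref{eq:cone} makes $p^-$ a decreasing function of $x=p^+$. The allowed range is then $E+|\mathbf q|\le x\le m_\mu$, and the corresponding mass is
\begin{equation}
M^2(x)=p^+p^-=xq^-+q_\perp^2+\frac{q^+q_\perp^2}{x-q^+}.
\end{equation}
This function is convex. Its minimum lies at $x_c=q^++q_\perp\sqrt{q^+/q^-}$, where $M$ equals the corrected mass $\sqrt{q^2+q_\perp^2}+q_\perp$ of Ref.~\cite{SLD}. Let $x_*$ be the allowed point nearest to $x_c$. The masses compatible with a perfectly measured event are exactly those in the interval
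\begin{equation}
M(x_*)\le m_N\le\max\{E+|\mathbf q|,\;M(m_\mu)\}.
\label{eq:interval}
\end{equation}

To obtain a single value that also makes sense for smeared events, we proceed as follows:
\begin{enumerate}
\item Measure $q^\pm$ and $q_\perp$ with respect to the flight axis.
\item Assign to each trial mass $m$ the midpoint $\frac12\ln(m_\mu/m)$ of its rapidity range. This defines a trial momentum with $P^+(m)=\sqrt{m_\mu m}$ and $P^-(m)=\sqrt{m^3/m_\mu}$.
\item Take as the reconstructed mass $\hat m$ the solution of Eq.~\eqref{eq:cone} with $p$ replaced by $P(m)$.
\end{enumerate}
Both $P^+$ and $P^-$ increase from zero to infinity. On the half-line where $P^\pm\ge q^\pm$, the product in Eq.~\eqref{eq:cone} therefore increases strictly from zero to infinity. It follows that \emph{$\hat m$ exists and is unique for every event, however badly it is measured}. Geometrically, $P(m)$ is a timelike curve and crosses the future light cone of $q$ once.

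The same observation bounds the error. Suppose that the directions are measured correctly and that each lepton energy is wrong by a factor between $e^{-\epsilon}$ and $e^{\epsilon}$. Call the measured pair momentum $q'$, and set $\delta=\ln(\hat m/m_N)$ and $\Delta=\eta-L/2$. Then
\begin{equation}
|\delta|\le2\,(|\Delta|+\epsilon).
\label{eq:bound}
\end{equation}
To prove this, note that $P^+(\hat m)=p^+e^{\delta/2-\Delta}$ and $P^-(\hat m)=p^-e^{3\delta/2+\Delta}$. The vectors $e^\epsilon q-q'$ and $q'-e^{-\epsilon}q$ are nonnegative combinations of $k_1$ and $k_2$. If $\delta>2(|\Delta|+\epsilon)$, then $P^\pm>e^\epsilon p^\pm$, and
\begin{equation*}
P-q'=(P-e^\epsilon p)+e^\epsilon p_\nu+(e^\epsilon q-q')
\end{equation*}
is timelike. If $\delta<-2(|\Delta|+\epsilon)$, then $P^\pm<e^{-\epsilon}p^\pm$, and
\begin{equation*}
e^{-\epsilon}p_\nu=(e^{-\epsilon}p-P)+(P-q')+(q'-e^{-\epsilon}q)
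\end{equation*}
is timelike. Each case contradicts the fact that the left-hand side is null.

For the typical error, we smear the two leptons independently. The fractional energy resolution is $\sigma_E$, and the angular resolution is $\sigma_\theta$ in each of two directions. In all numerical results we take a total rms deflection $\sqrt2\,\sigma_\theta=3^\circ$. Expanding $(P-q')^2=0$ to first order gives $p_\nu\cdot(P-p)=p_\nu\cdot\delta q$, where $\delta q=q'-q$. In the rest frame, $2p_\nu\cdot(P-p)=m_N^2u\,[(1+c/2)\delta+c\Delta]$, so
\begin{equation}
\delta=\frac{1}{1+c/2}\left[\frac{2p_\nu\cdot\delta q}{m_N^2u}-c\,\Delta\right].
\label{eq:lin}
\end{equation}
For $K$DAR the same calculation gives $\Delta=0$ and the denominator $1+\lambda c$, which vanishes for a backward neutrino. Our denominator is at least $1/2$.

For any four-vector $W$, the smearing gives
\begin{equation}
{\rm Var}(W\cdot\delta q)=\sum_{i=1,2}\Big\{\sigma_E^2\,(W\cdot k_i)^2+\sigma_\theta^2\big[2W^0E_i\,W\cdot k_i-W^2E_i^2-(W\cdot k_i)^2\big]\Big\},
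\label{eq:varW}
\end{equation}
where $E_i$ and $W^0$ are laboratory components. The square bracket is $|\mathbf W\times\mathbf k_i|^2$. Write $\varsigma=\sinh\eta$, and let $j\neq i$. Boosting from the rest frame and averaging over the azimuth of the leptons around the neutrino, we find
\begin{equation*}
4E_\nu E_i/m_N^2=(\gamma+\varsigma c)\,[\gamma(t_i+zt_j)+\varsigma c\,(zt_j-t_i)].
\end{equation*}
With $W=2p_\nu$, Eq.~\eqref{eq:varW} then becomes
\begin{equation}
{\rm Var}(2p_\nu\cdot\delta q)=m_N^4\Big\{Q\,\sigma_E^2+\big[R(\gamma+\varsigma c)^2+Q\varsigma^2(1-c^2)\big]\sigma_\theta^2\Big\}.
\label{eq:varnu}
\end{equation}

We now average the square of Eq.~\eqref{eq:lin}. The required moments are $\av h=\frac{19}{30}$, $\av{R/u^2}=\frac{8}{75}$, $\av{\Delta^2}=\frac{23}{300}L^2$, $\av{(1+c/2)^{-2}}=\frac43$ and $\av{c^2(1+c/2)^{-2}}=\frac{28}{3}-8\ln3$. To second order in $\sigma_E$, $\sigma_\theta$ and $L$,
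\begin{equation}
\av{\delta^2}=\frac{38}{45}\,\sigma_E^2+\frac{32}{225}\,\sigma_\theta^2+\frac{23}{300}\left(\frac{28}{3}-8\ln3\right)L^2 .
\label{eq:rms}
\end{equation}
The last term, $(0.204\,L)^2$, is the price of the unknown HNL energy. Table~\ref{tab:event} shows that it is modest for $m_N\ge70$~MeV, the range in which Ref.~\cite{ADKM} finds new ICARUS sensitivity.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Source & True mass [MeV] & $\sigma_E=0$ & $\sigma_E=5\%$ & $\sigma_E=10\%$\\ \hline
$\mu$DAR & 70 & 6.0 & 6.8 & 8.8\\
$\mu$DAR & 80 & 4.7 & 6.0 & 8.7\\
$\mu$DAR & 90 & 3.2 & 5.2 & 8.9\\
$\mu$DAR & 100 & 1.8 & 4.9 & 9.4\\ \hline
$K$DAR~\cite{ADKM} & 90 & $+6,\,-3$ & $+7,\,-4$ & $+8,\,-6$\\ \hline
\end{tabular}
\caption{Single-event mass error in MeV, with $3^\circ$ angular smearing. The $\mu$DAR entries are rms errors from Eq.~\eqref{eq:rms}. The $K$DAR entries are the fitted peak widths of Ref.~\cite{ADKM}, so the comparison is approximate.}
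\label{tab:event}
\end{table}

\section{HNL Mass from Event Averages}
\label{sec:rules}

With many events, biases matter more than the single-event width. We therefore look for relations that survive smearing exactly.

We model the detector as follows. Each lepton energy is multiplied by a random factor $\xi_i$, with mean $g$ (the energy scale) and variance $g^2\sigma_E^2$. Each direction $\hat n_i$ is deflected to $\hat n_i'$ by a random angle $\vartheta_i$ with uniform azimuth. These variables are independent of one another and of the event, and have the same distributions for both leptons. The distributions are arbitrary, except that $\av{\xi^4}$ is finite and the Legendre moments $\rho_\ell=\av{P_\ell(\cos\vartheta)}$, $\ell=1,2$, are known and nonzero. This includes the Gaussian smearing of Ref.~\cite{ADKM}.

Let $F(k_1,k_2)$ be a polynomial of degree at most two in each momentum. We evaluate it with the measured energies and the replacements
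\begin{equation}
\hat n^a\to\frac{\hat n'^a}{\rho_1},\qquad
\hat n^a\hat n^b\to\frac{\delta^{ab}}{3}+\frac{1}{\rho_2}\left(\hat n'^a\hat n'^b-\frac{\delta^{ab}}3\right)
\label{eq:unfold}
\end{equation}
for each lepton, and denote the average over $n$ events by $[F]$. By azimuthal symmetry, the right-hand sides of Eq.~\eqref{eq:unfold} average to the left-hand sides. If the energy response is known, we can also divide each term of degree $(d_1,d_2)$ by $\av{\xi^{d_1}}\av{\xi^{d_2}}$. We denote that sample average by $\overline F$. Independence then gives
\begin{equation}
\av{[F]}=\av{F(\xi_1k_1,\xi_2k_2)},\qquad \av{\overline F}=\av{F(k_1,k_2)},
\label{eq:exact}
\end{equation}
with no expansion in the resolutions. Since $q^2=2k_1\cdot k_2$, every polynomial used below has the required degree.

\emph{(i) Energy sum rule: known source and known response.} Let a star denote the HNL rest frame, so that $q^\pm=e^{\pm\eta}q^{*\pm}$. Because the decay is independent of $\eta$, we have $\av{q^\pm}=a_{\pm1}\av{q^{*\pm}}$. In every event, $(p-q)^2=0$ gives $m_N(q^{*+}+q^{*-})=m_N^2+q^2$. Therefore
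\begin{equation}
r(m)=m^2+q^2-m\left[\frac{q^+}{a_1(m)}+\frac{q^-}{a_{-1}(m)}\right]
\qquad\text{satisfies}\qquad\av{\overline r(m_N)}=0 .
\label{eq:A}
\end{equation}
The mass is estimated by solving $\overline r(m)=0$. Since $r$ is at most linear in each lepton momentum, only $g$ and $\rho_1$ must be known. The energy resolution is not needed.

\emph{(ii) Rapidity sum rule: known source and unknown energy response.} Rescaling $k_i\to\xi_ik_i$ commutes with boosts and reflections. The rescaled decay is thus still independent of $\eta$. It is also still symmetric under the reflection that reverses the flight axis in the rest frame, which exchanges $q^{*+}$ and $q^{*-}$ and preserves $q^2$. For any distribution of $\xi$, Eq.~\eqref{eq:exact} then implies
\begin{equation}
\frac{\av{[q^+]}}{a_1}=\frac{\av{[q^-]}}{a_{-1}},\qquad
\frac{\av{[q^2q^+]}}{a_1}=\frac{\av{[q^2q^-]}}{a_{-1}},\qquad
\frac{\av{[(q^+)^2]}}{a_2}=\frac{\av{[(q^-)^2]}}{a_{-2}} .
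\label{eq:sym}
\end{equation}
The first identity gives the estimator
\begin{equation}
\frac{[q^+]}{[q^-]}=\frac{a_1(m)}{a_{-1}(m)} .
\label{eq:Blin}
\end{equation}
By the monotonicity shown in Sec.~\ref{sec:prod}, this equation has at most one solution. As $n\to\infty$ the solution exists and converges to $m_N$. \emph{The mass is therefore determined without any knowledge of the energy scale or resolution}, with the parent mass serving as the reference.

A more precise estimator combines all three identities in Eq.~\eqref{eq:sym}. For any constant $m_0$,
\begin{equation}
\psi(m)=(m_0^2+q^2)\left[\frac{q^+}{a_1(m)}-\frac{q^-}{a_{-1}(m)}\right]-m_0\left[\frac{(q^+)^2}{a_2(m)}-\frac{(q^-)^2}{a_{-2}(m)}\right]
\qquad\text{satisfies}\qquad\av{[\psi(m_N)]}=0 .
\label{eq:B}
\end{equation}
We solve $[\psi(m)]=0$ with $m_0\simeq gm_N$. For this choice and a two-body source, $\psi$ vanishes in each event up to resolution effects. A suitable $m_0$ comes from the data, as the larger root of
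\begin{equation*}
m_0^2+[q^2]=2m_0\sqrt{[q^+][q^-]/(a_1a_{-1})},
\end{equation*}
with $a_{\pm1}$ evaluated at the solution of Eq.~\eqref{eq:Blin}. The two roots converge to $gm_N$ and $g\av{q^2}/m_N$. Since Eq.~\eqref{eq:B} holds for every $m_0$, the error on $m_0$ does not affect the mass at order $n^{-1/2}$.

\emph{(iii) Transverse sum rule: unknown source and known response.} The transverse momentum of the pair is boost invariant:
\begin{equation}
q_\perp^2=\frac{(m_N^2-q^2)^2}{4m_N^2}\,(1-c^2).
\end{equation}
The density matrix of a spin-$1/2$ particle contains only a scalar and a vector. At fixed $\eta$ and $q^2$, the distribution of $c$ is therefore linear, and $\av{1-c^2}=2/3$. This holds for any polarization and any decay interaction. Hence
\begin{equation}
\chi(m)=(m^2-q^2)^2-6m^2q_\perp^2\qquad\text{satisfies}\qquad\av{\overline\chi(m_N)}=0 .
\label{eq:C}
\end{equation}
As a quadratic in $m^2$, $\av{\chi}$ has roots whose product is $\av{(q^2)^2}<m_N^4$. The physical root is thus the larger one, and the estimator is explicit:
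\begin{equation}
\hat m^2=B+\sqrt{B^2-\overline{(q^2)^2}},\qquad B=\overline{q^2}+3\,\overline{q_\perp^2}.
\label{eq:Csol}
\end{equation}
No property of the flux enters except its direction, so Eq.~\eqref{eq:Csol} also applies to mesons decaying in flight.

One cannot give up both the source spectrum and the energy scale. Equation~\eqref{eq:dalitz} contains no mass scale. An HNL of mass $\alpha m_N$ with the same rapidity distribution, seen by a detector with response $\xi/\alpha$, produces exactly the same distribution of measured momenta.

The sum rules also survive certain cuts. The proof of Eq.~\eqref{eq:A} holds for any selection on the true rest-frame configuration. For a two-body source it holds for any selection on the true momenta. The proof of Eq.~\eqref{eq:sym} holds for cuts on $k_{i\perp}$ and $q^2$, applied either before or after the energy smearing but with the true directions. For $\mu$DAR, $q^2\le m_\mu^2\sin^2(\theta_{ee}/2)$, where $\theta_{ee}$ is the opening angle. The cuts $k_{i\perp}>10$~MeV and $\sqrt{q^2}>9.3$~MeV therefore imply the requirements $E_i>10$~MeV and $\theta_{ee}>10^\circ$ of Ref.~\cite{ADKM}. Equation~\eqref{eq:C} is more restrictive. It needs an efficiency that is independent of the orientation of the decay, or a correction for that dependence, which will be important for a highly boosted flux.\footnote{For a Dirac HNL, Eqs.~\eqref{eq:interval}, \eqref{eq:bound} and \eqref{eq:C} are unchanged, as is Eq.~\eqref{eq:A} for a two-body source. The other sum rules acquire polarization terms, which we do not compute.}

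\section{Mass Sensitivity}
\label{sec:sens}

Each estimator solves a smooth equation in finitely many sample averages. For Eqs.~\eqref{eq:A} and \eqref{eq:B}, we take the root nearest to the solution of Eq.~\eqref{eq:Blin}. Let $F=r,\psi$ or $\chi$, and suppose that its mean has a nonzero slope at $m_N$. The implicit function theorem and the central limit theorem~\cite{vdV} then show that $\hat m$ converges to $m_N$ with a Gaussian error
\begin{equation}
\frac{\sigma_m}{m_N}=\frac{S}{\sqrt n},\qquad S^2=\frac{{\rm Var}\,F}{\left(\partial\av{F}/\partial\ln m\right)^2}.
\end{equation}
Convergence to the true mass does not rely on small smearing. To evaluate $S$, we keep the variances to second order in $\sigma_E$, $\sigma_\theta$ and $\sigma_\eta$, and apply no cuts. At this order the corrections in Eq.~\eqref{eq:exact} only remove the mean, and do not change the variance. We use units with $m_N=g=1$.

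For the energy sum rule, $a_{\pm1}\simeq e^{\pm\av\eta}$ gives
\begin{equation}
r\simeq uc\,(\eta-\av\eta)-2p_\nu\cdot\delta q .
\label{eq:rlin}
\end{equation}
Its variance follows from Eq.~\eqref{eq:varnu}, with $\av Q=\frac13$, $\av R=\frac4{105}$ and $\av{u^2}=\frac8{15}$. The mean rest-frame energy of the pair is $\av{1-u/2}=\frac{13}{20}$, so the slope is $D=\frac7{10}+\frac{13}{20}\,d\ln(a_1a_{-1})/d\ln m_N$. For two-body decays $D=0.7$. For muons, $\ln(a_1a_{-1})\simeq\sigma_\eta^2$ gives $D=0.7-0.074L+{\cal O}(L^3)$. We obtain
\begin{equation}
S_{\rm (i)}^2=\frac1{D^2}\left[\frac13\sigma_E^2+\left(\frac4{105}+\frac{86}{315}\av{\varsigma^2}\right)\sigma_\theta^2+\frac8{45}\sigma_\eta^2\right].
\label{eq:SA}
\end{equation}

For the rapidity sum rule, $a_k\simeq e^{k\av\eta}$ and $m_0=1$ make Eq.~\eqref{eq:B} factorize as $\psi\simeq2q^*_\parallel\,r=-uc\,r$. Changing the trial mass shifts $\av\eta$ in Eq.~\eqref{eq:rlin} at the rate $-\lambda$, so the slope is $-\lambda\av{u^2c^2}=-8\lambda/45$. The variance is $\av{u^2c^2r^2}$. With $\av{u^2Q}=\frac{31}{140}$, $\av{u^2R}=\frac2{105}$ and $\av{u^4}=\frac5{14}$, we find
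\begin{equation}
S_{\rm (ii)}^2=\left(\frac{45}{8\lambda}\right)^2\left[\frac{31}{420}\sigma_E^2+\left(\frac2{315}+\frac5{126}\av{\varsigma^2}\right)\sigma_\theta^2+\frac1{14}\sigma_\eta^2\right].
\label{eq:SB}
\end{equation}

For the transverse sum rule, a perfectly measured event has $\chi=u^2P_2(c)$, with variance $\av{u^4}/5=\frac1{14}$. The slope is $4\av u-2\av{u^2}=\frac{26}{15}$. The detector adds ${\rm Var}(W\cdot\delta q)$, with $W^\mu=-4uq^\mu+12q_\perp^\mu$. To evaluate it, decompose the rest-frame momenta as $\mathbf k_i=\alpha_i\mathbf q/u^2+\mathbf l_i$. Here $\alpha_i=t_i-zt_j$, $\mathbf l_i\perp\mathbf q$ and $u^2\mathbf l_i^2=R/2$. Then
\begin{equation}
b_i\equiv-W\cdot k_i=2uz+3\alpha_i(1-c^2)+6uc\,l_{i\parallel},\qquad
W^2=u^2\left[16z-(12+24z)(1-c^2)\right],
\end{equation}
and $W^0=-4uE$. After boosting the energies and dropping terms that are odd under reflection, Eq.~\eqref{eq:varW} becomes $\sigma_E^2Z+\sigma_\theta^2(\gamma^2X+\varsigma^2Y-Z)$. Averaging over orientations, with $G=\alpha_1^2+\alpha_2^2=(1+z^2)Q-2R$, gives
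\begin{align}
Z&=\textstyle\sum_ib_i^2&&\to\;8u^2z+\tfrac{24}5G+\tfrac{12}5R,\nonumber\\
X&=\textstyle\sum_i\big(8uE^*E_i^*b_i-W^2E_i^{*2}\big)&&\to\;4u(2-u)^2(uz+Q)+2u^2(2z+Q),\\
Y&=\textstyle\sum_i\big(8uq^*_\parallel k^*_{i\parallel}b_i-W^2k_{i\parallel}^{*2}\big)&&\to\;\tfrac1{15}\left[(18-20z)G+(24+40z)R\right]+\tfrac43u^4z .\nonumber
\end{align}
Equation~\eqref{eq:dalitz} yields $\av Z=\frac{34}{15}$, $\av X=\frac{647}{210}$ and $\av Y=\frac{269}{630}$. Therefore
\begin{equation}
S_{\rm (iii)}^2=\left(\frac{15}{26}\right)^2\left[\frac1{14}+\frac{34}{15}\sigma_E^2+\left(\frac{57}{70}+\frac{221}{63}\av{\varsigma^2}\right)\sigma_\theta^2\right].
\label{eq:SC}
\end{equation}

Table~\ref{tab:S} lists the results. With the energy sum rule, stopped muons are more precise per event than stopped kaons at 90~MeV, because the boost of a $K$DAR HNL amplifies the angular errors. Giving up the calibration costs a factor of about 1.7 for kaons and 3 for muons. Giving up the source spectrum costs a factor of about 2.

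\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Source & True mass [MeV] & $S_{\rm (i)}$ [\%] & $S_{\rm (ii)}$ [\%] & $S_{\rm (iii)}$ [\%]\\
 & & & (no calibration) & (no flux model)\\ \hline
$\mu$DAR & 70 & 10.7 & 33.4 & 17.8\\
$\mu$DAR & 90 & 8.8 & 25.7 & 17.8\\
$\mu$DAR & 100 & 8.4 & 24.2 & 17.8\\ \hline
$K$DAR & 90 & 10.8 & 18.5 & 20.5\\
$K$DAR & 150 & 9.2 & 16.2 & 18.7\\
$K$DAR & 200 & 8.7 & 15.5 & 18.2\\ \hline
Any flux with $\av{\varsigma^2}=25$ & any & -- & -- & 26.8\\ \hline
\end{tabular}
\caption{Leading-order precision $S=\sqrt n\,\sigma_m/m_N$ from Eqs.~\eqref{eq:SA}, \eqref{eq:SB} and \eqref{eq:SC}, for $\sigma_E=10\%$ and $3^\circ$ angular smearing. For muons we use Eq.~\eqref{eq:etamom} and $\av{\varsigma^2}\simeq\av{\eta^2}$.}
\label{tab:S}
\end{table}

\section{Comparison between ICARUS and PIP2-BD}
\label{sec:bench}

Ref.~\cite{ADKM} considers the benchmark $m_N=90$~MeV and $|U_{\mu4}|^2=3\times10^{-6}$. It predicts about 426 $K$DAR events at ICARUS and 2300 $\mu$DAR events at PIP2-BD. We take these yields as the sample sizes, and assume that both detectors resolve the two leptons with the performance used in Table~\ref{tab:S}. This would require tracking at PIP2-BD, since a measurement of the total energy alone is not sufficient for our methods. For the three sum rules in turn, the statistical errors are
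\begin{align}
\begin{split}
\sigma_m^{\text{PIP2-BD}}&\simeq0.16,\quad0.48,\quad0.33~{\rm MeV},\\
\sigma_m^{\text{ICARUS}}&\simeq0.47,\quad0.81,\quad0.89~{\rm MeV}.
\end{split}
\label{eq:bench}
\end{align}

We can compare these with the best use of the single-event solutions of Ref.~\cite{ADKM}. Give that method perfect angles and a perfect energy scale. By the $K$DAR version of Eq.~\eqref{eq:lin}, an event then has variance $h\sigma_E^2/(1+\lambda c)^2$ at first order. The optimal weighted mean uses inverse-variance weights. Since Eq.~\eqref{eq:dalitz} gives $\av{1/h}=\pi-3/2$, it achieves
\begin{equation}
S=\frac{\sigma_E}{\sqrt{(\pi-3/2)(1+\lambda^2/3)}}=6.8\%,
\end{equation}
or $0.29$~MeV at ICARUS. Our sum rules do not improve on this idealized figure for a calibrated $K$DAR sample. The $\mu$DAR sample does, by a factor of 1.8, even with angular errors included. PIP2-BD could thus provide the better mass measurement, in addition to confirming the rate.

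At this level of precision the energy scale is decisive. A scale error shifts a $K$DAR solution by the fraction $(g-1)/(1+\lambda c)$. A 1\% error therefore moves the median by about 0.9~MeV, however many events are collected. The rapidity sum rule has no such shift. It is the more accurate method at ICARUS once the scale uncertainty exceeds about 1\%, and it reaches 0.5~MeV at PIP2-BD with no calibration at all.

These figures are not full experimental projections. They omit backgrounds, radiative corrections, the size of the source, and migration across cuts other than those covered in Sec.~\ref{sec:rules}. The rapidity sum rule also assumes that the fractional energy response does not depend on energy or direction. A timing cut would reweight Eq.~\eqref{eq:f}, and the $a_k$ would have to be recomputed.

\section{Conclusions}
\label{sec:con}

Reconstructing the HNL mass in $N\to\nu e^+e^-$ does not require a two-body source. For stopped muons, we have given the exact mass interval allowed by each event and a unique reconstructed mass. Its precision above 70~MeV is comparable to that previously obtained for stopped kaons. We have also shown that knowing either the source spectrum or the energy response is enough to determine the mass, and that the lepton momenta cannot determine it if both are unknown. The corresponding sum rules are exact under energy and angular smearing, and their leading-order errors are given in closed form. They extend the mass measurement to spallation sources, to decays in flight, and to detectors with an unknown energy scale.

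\begin{thebibliography}{99}
\bibitem{SK} Y.~Fukuda {\it et al.} (Super-Kamiokande), Phys.\ Rev.\ Lett.\ {\bf 81}, 1562 (1998).
\bibitem{SNO} Q.~R.~Ahmad {\it et al.} (SNO), Phys.\ Rev.\ Lett.\ {\bf 89}, 011301 (2002).
\bibitem{seesaw} P.~Minkowski, Phys.\ Lett.\ B {\bf 67}, 421 (1977); R.~N.~Mohapatra and G.~Senjanovi\'c, Phys.\ Rev.\ Lett.\ {\bf 44}, 912 (1980).
\bibitem{review} A.~M.~Abdullahi {\it et al.}, ``The Present and Future Status of Heavy Neutral Leptons,'' arXiv:2203.08039.
\bibitem{KM} K.~J.~Kelly and P.~A.~N.~Machado, ``The MicroBooNE Experiment, the NuMI Absorber, and Heavy Neutral Leptons,'' arXiv:2106.06548.
\bibitem{Ema} Y.~Ema, Z.~Liu, K.-F.~Lyu and M.~Pospelov, ``Heavy Neutral Leptons from Stopped Muons and Pions,'' arXiv:2306.07315.
\bibitem{PIP} M.~Toups {\it et al.}, ``PIP2-BD: GeV Proton Beam Dump at Fermilab's PIP-II Linac,'' arXiv:2203.08079.
\bibitem{HU} M.~Hostert and S.~Urrea, ``Long-Lived Particles from Meson and Muon Decays at Rest at Spallation Sources,'' arXiv:2509.14085.
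\bibitem{HC} M.~Andriamirado {\it et al.}, ``Probing Long-Lived Particle Production in Muon Decays at the SNS with a Highly Capable Hydrocarbon Detector,'' arXiv:2606.19299.
\bibitem{DeRomeri} V.~De Romeri {\it et al.}, ``Searches for heavy neutral lepton decays at spallation neutron sources,'' arXiv:2607.25008.
\bibitem{Ballett} P.~Ballett, S.~Pascoli and M.~Ross-Lonergan, ``MeV-scale sterile neutrino decays at the Fermilab Short-Baseline Neutrino program,'' arXiv:1610.08512.
\bibitem{Barr} A.~J.~Barr {\it et al.}, Phys.\ Rev.\ D {\bf 84}, 095031 (2011).
\bibitem{SLD} K.~Abe {\it et al.} (SLD), Phys.\ Rev.\ Lett.\ {\bf 80}, 660 (1998).
\bibitem{ADKM} G.~F.~S.~Alves, P.~S.~B.~Dev, K.~J.~Kelly and P.~A.~N.~Machado, ``Mass Reconstruction of Heavy Neutral Leptons from Stopped Mesons,'' arXiv:2409.04394.
\bibitem{Kawabata} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, ``Boost-invariant Leptonic Observables and Reconstruction of Parent Particle Mass,'' arXiv:1107.4460.
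\bibitem{Agashe} K.~Agashe, R.~Franceschini and D.~Kim, ``A simple, yet subtle `invariance' of two-body decay kinematics,'' arXiv:1209.0772.
\bibitem{Curtin} D.~Curtin and M.~E.~Peskin, ``Analysis of Long Lived Particle Decays with the MATHUSLA Detector,'' arXiv:1705.06327.
\bibitem{rho} ``Techniques for mass peak reconstruction in Searches for Long-Lived Heavy Neutral Leptons Decaying to a Lepton and a $\rho$ Meson,'' arXiv:2509.01357.
\bibitem{dGFKK1} A.~de Gouv\^ea, P.~J.~Fox, B.~J.~Kayser and K.~J.~Kelly, ``Three-Body Decays of Heavy Dirac and Majorana Fermions,'' arXiv:2104.05719.
\bibitem{dGFKK2} A.~de Gouv\^ea, P.~J.~Fox, B.~J.~Kayser and K.~J.~Kelly, ``Characterizing Heavy Neutral Fermions via their Decays,'' arXiv:2109.10358.
\bibitem{Stefanski} L.~A.~Stefanski, Commun.\ Stat.\ Theory Methods {\bf 18}, 4335 (1989).
\bibitem{Nakamura} T.~Nakamura, Biometrika {\bf 77}, 127 (1990).
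\bibitem{vdV} A.~W.~van der Vaart, {\it Asymptotic Statistics} (Cambridge University Press, 1998), Chaps.~3--5.
\end{thebibliography}

\end{document}
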